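\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={160mm,220mm}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\wto}{\rightsquigarrow}

\title{Moderate Deviations for the SSEP with Slow Bonds out of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the moderate deviation principle for the symmetric simple exclusion process with a slow bond of any strength, started from any law that satisfies such a principle at time zero. It holds at all scales $\sqrt N\ll a_N\ll N$, in H\"older-type topologies up to the optimal exponent. For general weighted graphs whose hydrodynamic limit has discrete spectrum and bounded eigenfunctions, we give a necessary and sufficient condition for the expected rate function to be correct. The condition can fail, so hydrodynamics does not determine moderate deviations. The main tool is a zero-free region for multi-time Laplace transforms, valid on every finite graph, which also gives Cram\'er-type asymptotics.
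\end{abstract}

\noindent{\bf Keywords:} exclusion process, slow bond, moderate deviation, non-equilibrium, stable polynomial, Dirichlet form.

\section{Introduction}

In the symmetric simple exclusion process (SSEP) with a slow bond, particles on a ring of $N$ sites are stirred at rate $N^2$ along every bond but one. The model is due to Franco, Gon\c{c}alves and Neumann \cite{FGN}. If the exceptional rate is $N^{2-\beta}$, the limiting heat equation has periodic, Robin or Neumann boundary conditions according as $\beta<1$, $\beta=1$ or $\beta>1$. Gaussian fluctuations are known in equilibrium \cite{FGN2} and, for $\beta=1$ on the line, out of equilibrium \cite{EFGNT}. Large deviations for $\beta=1$ are studied in \cite{FN}.

Moderate deviations of the density were first obtained by Gao and Quastel \cite{GQ}, for the homogeneous SSEP in equilibrium. Xue and Zhao \cite{XZ} treated the slow bond with $\beta=1$, again in equilibrium, in the topology of convergence of each Fourier coefficient. The closest non-equilibrium result we know is that of Xue \cite{Xue}, for the homogeneous one dimensional torus. See also Zhao \cite{Zhao} for a reaction diffusion model.

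We extend the theorem of \cite{XZ} to all strengths of the bond, to general initial laws and to a much stronger topology. We then ask whether the existence of a hydrodynamic limit is by itself enough for such a theorem. This is true in equilibrium and false out of equilibrium, and we find the exact additional condition.

\medskip

Let $V_N$ be a set of $N$ sites with symmetric rates $c_N(x,y)\ge0$. The process $\{\eta_t\}_{t\ge0}$ on $\{0,1\}^{V_N}$ has generator
\[
\mathcal L_NF(\eta)=\sum_{\{x,y\}}c_N(x,y)\,[F(\eta^{x,y})-F(\eta)],
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. In the \emph{slow bond model}, $V_N=\mathbb T_N=\{0,\dots,N-1\}$ and the only non-zero rates are
\[
c_N(x-1,x)=N^2\quad(1\le x\le N-1),\qquad c_N(N-1,0)=N\alpha_N .
\]
We assume $0\le\alpha_N=\mathcal O(N)$ and $\alpha_N\to\alpha\in[0,\infty]$. This covers every $\beta\in[0,\infty]$.

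A function on $\mathbb T_N$ is identified with a function on $[0,1)$ that is constant on the cells $[x/N,(x+1)/N)$. Let $\pi_N$ be the orthogonal projection of $L^2$ onto these step functions, and put
\[
A_Nf(x)=\sum_yc_N(x,y)\big(f(y)-f(x)\big),\qquad P^N_t=e^{tA_N}\pi_N .
\]
Let $A$ be the second derivative on $[0,1]$ with the boundary conditions $f'(0)=f'(1)=\alpha(f(0)-f(1))$, read as periodic conditions if $\alpha=\infty$, and let $P_t=e^{tA}$. Choose an orthonormal basis $\{\theta_k\}_{k\ge0}$ with $A\theta_k=-\lambda_k\theta_k$, and let $\sG_0$ be its linear span. Fix $T>0$, and let $\sG$ consist of the finite sums $G_t=\sum_kb_k(t)\theta_k$ with $b_k\in C^1[0,T]$.

For $\kappa\in(0,1/2)$, let $\sB_\kappa$ be the completion of $L^2[0,1)$ under the norm
\[
|\nu|_\kappa=\sup_\Lambda\,|\Lambda|^{-\kappa}\Big|\int_\Lambda\nu\,du\Big|,
\]
where $\Lambda$ runs over the arcs of the circle. This norm is equivalent to the $\kappa$-H\"older norm of $u\mapsto\int_0^u\nu$. The space $\sB_\kappa$ is a separable Banach space. If $f$ has bounded variation, then $\nu(f)=\int\nu f\,du$ extends continuously to $\nu\in\sB_\kappa$.

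Let $\sqrt N\ll a_N\ll N$ and $b_N=a_N^2/N$. Given $\rho^N_0:V_N\to[0,1]$, set $\rho^N_t=P^N_t\rho^N_0$ and
\[
X_t(f)=\sum_x\big(\eta_t(x)-\rho^N_t(x)\big)f(x),\qquad \mu^N_t=\frac N{a_N}\,(\eta_t-\rho^N_t).
\]
Thus $\mu^N_t(f)=a_N^{-1}X_t(\pi_Nf)$. When the initial law is a product measure, $\rho^N_0$ is always its mean. Deterministic configurations count as product measures.

For a measurable profile $\gamma$ with values in $[0,1]$, let $\rho_t=P_t\gamma$. With $\chi(\rho)=\rho(1-\rho)$, define
\begin{equation}\label{Qslow}
\cQ_\rho(f)=2\int_0^1\chi(\rho)(f')^2\,du+\alpha\big[\rho(0)+\rho(1)-2\rho(0)\rho(1)\big]\big(f(0)-f(1)\big)^2,
\end{equation}
where the last term is omitted if $\alpha=\infty$. The rate function is $I(\mu)=I_{ini}(\mu_0)+I_{dyn}(\mu)$, where $I_{ini}$ is specified below and
\begin{align*}
I_{dyn}(\mu)&=\sup_{G\in\sG}\Big\{\ell_T(\mu,G)-\frac12\int_0^T\cQ_{\rho_t}(G_t)\,dt\Big\},\\
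\ell_T(\mu,G)&=\mu_T(G_T)-\mu_0(G_0)-\int_0^T\mu_t\big((\partial_t+A)G_t\big)\,dt .
\end{align*}
Random elements $Z^N$ satisfy the \emph{moderate deviation principle} (MDP) with rate function $I$ if $I$ has compact level sets and, for all closed $C$ and open $O$,
\[
\limsup_{N\to\infty}\frac1{b_N}\log\PP[Z^N\in C]\le-\inf_CI,\qquad
\liminf_{N\to\infty}\frac1{b_N}\log\PP[Z^N\in O]\ge-\inf_OI .
\]
Path spaces carry the Skorohod topology.

\begin{theorem}\label{main}
Consider the slow bond model. Let $0<\kappa<1/2$, and suppose that $\rho^N_0\to\gamma$ weakly in $L^2$.

(i) Let the initial laws be any laws under which $\mu^N_0$ satisfies the MDP in $\sB_\kappa$, with some rate function $I_{ini}$. Then $\mu^N=\{\mu^N_t\}_{0\le t\le T}$ satisfies the MDP in $D([0,T],\sB_\kappa)$ with rate function $I$.

(ii) The hypothesis of (i) holds for product measures such that $\chi(\rho^N_0)$ has a weak limit $\sigma$. In that case
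\begin{equation}\label{Iini}
I_{ini}(\nu)=\sup_{\phi\in\sG_0}\Big\{\nu(\phi)-\frac12\int\sigma\phi^2\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The setting of \cite{XZ} is $\alpha_N=1$ with the Bernoulli product measure $\nu_\rho$ of constant density $\rho\in(0,1)$. In Theorem \ref{main}, the profile $\gamma$ needs no regularity and may take the values $0$ and $1$. The hypothesis of (i) is necessary, by the contraction principle.

The theorem is false for $\kappa=1/2$. Under $\nu_\rho$ there is a run of $c\log N$ occupied sites with probability tending to one. Then $|\mu^N_0|_{1/2}\ge c'\sqrt{N\log N}/a_N$, which diverges when $a_N\ll\sqrt{N\log N}$.
\end{remark}

We now turn to general rates, and allow $N$ to run over any infinite set of integers. Let $(E,m)$ be a probability space which, for each $N$, is partitioned into cells of measure $1/N$ indexed by $V_N$. Define $\pi_N$, $A_N$ and $P^N_t$ as before. Hydrodynamic behaviour is expressed by the following assumption.
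\begin{itemize}
\item[(H)] There are an orthonormal basis $\{\theta_k\}_{k\ge0}$ of $L^2(m)$ consisting of bounded functions, and numbers $0\le\lambda_0\le\lambda_1\le\dots\to\infty$, such that $P^N_t\theta_k\to e^{-\lambda_kt}\theta_k$ in $L^2$ for all $k$ and all $t\ge0$.
\end{itemize}
Define $A$ by $A\theta_k=-\lambda_k\theta_k$, and then $P_t$, $\sG_0$ and $\sG$ as before. The Dirichlet forms are
\[
\cE_N(f)=\frac1N\sum_{\{x,y\}}c_N(x,y)\big(f(x)-f(y)\big)^2,\qquad \cE(f)=\sum_k\lambda_k\langle f,\theta_k\rangle^2 .
\]
In $I_{dyn}$ we use the following form, which reduces to \eqref{Qslow} for the slow bond model:
\begin{equation}\label{Qgen}
\cQ_\rho(f)=\tfrac12\big[\cE(f)-\cE(hf)+\cE(h,hf^2)\big],\qquad h=1-2\rho .
\end{equation}

For functions $f_N$ on $V_N$, we write $f_N\Rightarrow f$ if they are uniformly bounded, $f_N\to f$ in $L^2$, and $\cE_N(f_N)\to\cE(f)<\infty$. Fix approximations $\theta^N_k\Rightarrow\theta_k$, and extend $f\mapsto f^N$ linearly to $\sG_0$. The additional condition is
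\begin{itemize}
\item[(S)] $\cE_N\big((\theta^N_k)^2\big)\to\cE(\theta_k^2)$ for every $k$.
\end{itemize}
By Lemma \ref{facts}, such approximations exist and (S) does not depend on their choice.

As in \cite{XZ}, let $\sM$ be the space of linear functionals on $\sG_0$ with pointwise convergence. In the next theorem, $\mu^N_t\in\sM$ is defined by $\mu^N_t(f)=a_N^{-1}X_t(f^N)$. A sequence of product measures is \emph{admissible} if, for some $\gamma$ and $\sigma$, we have $\chi(\rho^N_0)\to\sigma$ weakly and $\rho^N_t\to P_t\gamma$ in $L^2$ for all $t>0$. It suffices that $\rho^N_0\to\gamma$ in $L^2$. For admissible sequences, $I_{ini}$ is given by \eqref{Iini}.

\begin{theorem}\label{general}
Assume (H).

(i) If the initial law is $\nu_\rho$ with $\rho$ constant, then $\mu^N$ satisfies the MDP in $D([0,T],\sM)$ with rate function $I$.

(ii) The MDP in $D([0,T],\sM)$ with rate function $I$ holds for every admissible sequence of initial laws if and only if (S) holds.
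\end{theorem}

On a ring, (S) has a simple meaning. Take $c_N(x-1,x)=N/r_x$ for $1\le x\le N-1$, with resistances $r_x=r^N_x\in(0,\infty)$, and $c_N(N-1,0)=N\alpha_N$. Put $R_N=\sum_xr_x$ and $W_N(u)=R_N^{-1}\sum_{1\le x\le Nu}r_x$ for $u\in[0,1)$. We call this a \emph{ring model} if
\[
R_N\to R\in(0,\infty),\qquad\alpha_N\to\alpha\in[0,\infty],\qquad W_N\to W\ \text{a.e.},
\]
where $W$ is strictly increasing and right continuous, with $W(0)=0$ and $W(1^-)=1$. Let $\Sigma$ be the closure of the range of $W$.

\begin{proposition}\label{ring}
Every ring model satisfies (H), with an operator $A$ depending only on $(R,\alpha,W)$. It satisfies (S) if and only if
\begin{equation}\label{single}
\max_{x\in\mathbb T_N}\operatorname{dist}\big(W_N(x/N),\Sigma\big)\to0,
\end{equation}
that is, if and only if each jump of $W$ is asymptotically carried by a single bond.
\end{proposition}

We shall prove Theorem \ref{main} for every ring model that satisfies \eqref{single} and whose rates are uniformly $\mathcal O(N^2)$.

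\begin{remark}
(a) Condition \eqref{single} holds for the model of Franco and Landim \cite{FL}, in which the resistances are the increments of a fixed strictly increasing function. That model allows a dense set of slow bonds. The condition also holds almost surely if $r_x=\xi_x/N$, with $\{\xi_x\}$ positive, stationary, ergodic and integrable.

(b) Conditions (H) and (S) pass to Cartesian products. Indeed, the semigroups tensorize, and the energy of $f\otimes g$ is $\cE_N(f)\|g\|_2^2+\|f\|_2^2\cE_N(g)$. Hence Theorem \ref{general} applies to the $d$ dimensional torus of side $n$, with or without slow coordinate hyperplanes, at all scales between $n^{d/2}$ and $n^d$.

(c) Take $\alpha_N=N$ and $r_x=1/N$, except at the middle of the ring. There, put one bond of resistance $1$ if $N$ is even, and two adjacent bonds of resistance $1/2$ if $N$ is odd. Then (H) holds, while (S) holds along even $N$ only. By Theorem \ref{general} and uniqueness of rate functions, there are admissible initial laws for which no MDP holds at all. That the number of adjacent slow bonds affects current statistics was found by physical arguments in \cite{SJSS}. We do not compute the rate functions that arise when (S) fails.
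\end{remark}

Both theorems rest on the next result, which requires no assumption on the rates. We write $\cum_k$ for the $k$-th cumulant and $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{cumulant}
Let the rates be arbitrary and the initial law a product measure. Let
\[
Y=\sum_{j=1}^nX_{t_j}(f_j)+\int_0^TX_t(g_t)\,dt,\qquad\sum_{j=1}^n\|f_j\|_\infty+\int_0^T\|g_t\|_\infty\,dt\le L,
\]
where the functions are real and $g$ is continuous in $t$. Then $\E e^{zY}\ne0$ for all complex $z$ with $|z|<(\log2)/L$, and
\begin{equation}\label{cum}
|\cum_k(Y)|\le k!\,(2L)^kN,\qquad k\ge1 .
\end{equation}
Moreover, for each $v\in(0,1]$ there are $c,C>0$, depending only on $v$, such that if $\Var Y\ge vL^2N$ and $N\ge C$, then
\begin{equation}\label{cramer}
\Big|\log\frac{\PP[Y\ge x\sqrt{\Var Y}]}{1-\Phi(x)}\Big|\le C\,\frac{1+x^3}{\sqrt N},\qquad0\le x\le c\sqrt N .
\end{equation}
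\end{theorem}

Thus the ratio in \eqref{cramer} tends to one for $x=o(N^{1/6})$. This range is optimal already for a binomial variable with parameter different from $1/2$.

\medskip

{\bf Notation.} We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(m)$, so that $\sum_xf(x)^2=N\|f\|_2^2$. A quadratic form and its bilinear form share one symbol. The transition probabilities of $A_N$ are $p^N_t(x,y)$. Positive constants $c,C$ may change between occurrences and never depend on $N$.

\medskip

Section \ref{seccum} proves Theorem \ref{cumulant}. It starts from the theorem of Borcea, Br\"and\'en and Liggett \cite{BBL} that stirring preserves stability of polynomials, which Liggett \cite{Lig09} used for limit laws at a single time. Deducing Gaussian behaviour from a zero-free region is a well-known idea; see \cite{LPRS,MS}. Our addition is that a shrinking family of discs handles any number of times. Section \ref{secexp} proves exponential tightness, and Section \ref{secvar} computes the limiting variance. Section \ref{secbounds} then obtains the upper and lower bounds together from the G\"artner--Ellis theorem, without a replacement lemma or a perturbed dynamics. Proposition \ref{ring} is proved in the appendix.

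\section{Cumulant Bounds}\label{seccum}

The following lemma is the version for discs of a result of \cite{BBL}; see also \cite[Theorem 5.1]{Lig09}. The appendix contains a short proof.

\begin{lemma}\label{stir}
Let $D\subset\mathbb C$ be an open disc. Let $p$ be a complex polynomial, of degree at most one in each variable $z_x$, $x\in V_N$, with no zero in $D^{V_N}$. Let $p^{x,y}$ be $p$ with $z_x$ and $z_y$ exchanged. Then for $0\le a\le1$, the polynomial $(1-a)p+ap^{x,y}$ has no zero in $D^{V_N}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{cumulant}]
To a complex measure $\nu$ on $\{0,1\}^{V_N}$ we attach the polynomial $p_\nu(z)=\sum_\eta\nu(\eta)\prod_xz_x^{\eta(x)}$. Call $\nu$ \emph{$r$-stable} if $p_\nu(z)\ne0$ whenever $|z_x-1|<r$ for all $x$. A product probability measure is $1$-stable, because its polynomial is $\prod_x(1+\rho^N_0(x)(z_x-1))$.

The evolution $\nu\mapsto\nu e^{t\mathcal L_N}$ preserves $r$-stability. For a single bond this is Lemma \ref{stir}. In general, the Trotter product formula and Hurwitz's theorem show that the evolved polynomial has no zero in the polydisc or vanishes identically. The second case is excluded because $e^{t\mathcal L_N}$ is invertible.

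Let $f$ be complex. Multiplying $\nu(\eta)$ by $\exp\sum_xf(x)\eta(x)$ replaces $z_x$ by $e^{f(x)}z_x$, and
\[
1+|e^{f(x)}z_x-1|\le e^{\|f\|_\infty}\big(1+|z_x-1|\big).
\]
So this operation turns an $r$-stable measure into an $r'$-stable one, where $1+r'=(1+r)e^{-\|f\|_\infty}$, provided $r'>0$. Alternating the two operations and evaluating at $z\equiv1$, we obtain for complex $f_j$
\[
\E\exp\Big\{\sum_j\sum_xf_j(x)\eta_{t_j}(x)\Big\}\ne0\qquad\text{if }\ \sum_j\|f_j\|_\infty<\log2 .
\]
Now approximate the integral in $Y$ by Riemann sums, which converge boundedly and almost surely. All the Laplace transforms equal one at the origin, so Hurwitz's theorem gives $\E e^{zY}\ne0$ for $|z|<(\log2)/L$.

Hence $\log\E e^{zY}$ is analytic near the closed disc $|z|\le1/(2L)$ and vanishes at $0$. Since $|Y|\le NL$, its real part is at most $N/2$ there. By Carath\'eodory's inequality, its $k$-th Taylor coefficient has modulus at most $N(2L)^k$. This is \eqref{cum}.

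Finally we use the following consequence of \cite[Lemma 2.3]{SS}. Let $\xi$ have mean $0$, variance $1$ and $|\cum_k(\xi)|\le k!\,\Delta^{2-k}$ for $k\ge3$. Then, with universal constants,
\[
\Big|\log\frac{\PP[\xi\ge x]}{1-\Phi(x)}\Big|\le C\,\frac{1+x^3}\Delta\qquad\text{if }\Delta\ge C\text{ and }0\le x\le c\Delta .
\]
By \eqref{cum}, this applies to $\xi=Y/\sqrt{\Var Y}$ with $\Delta=(v/4)^{3/2}\sqrt N$.
\end{proof}

Summing the cumulant series at $z=a_N/N$ gives, for bounded $L$,
\begin{equation}\label{laplace}
\frac1{b_N}\log\E\exp\Big\{\frac{a_N}NY\Big\}=\frac{\Var Y}{2N}+\mathcal O\Big(\frac{a_N}N\Big).
\end{equation}

\section{Super-exponential Decay}\label{secexp}

In this section the initial law is a product measure, and no constant depends on it.

\begin{lemma}\label{moments}
Let $g:V_N\to[-1/4,1/4]$, $0\le s\le t$ and $P=P^N_{t-s}$. Let $\{\mathcal F_s\}$ be the natural filtration. Then
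\begin{align}
\log\E\big[e^{X_t(g)-X_s(Pg)}\,\big|\,\mathcal F_s\big]&\le N\big(\|g\|_2^2-\|Pg\|_2^2\big),\label{m1}\\
\log\E e^{X_t(g)}&\le N\|g\|_2^2,\label{m2}\\
\log\E e^{X_t(g)-X_s(g)}&\le2N\langle g,(1-P)g\rangle.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{m1} and \eqref{m2} under the weaker assumption $\|g\|_\infty\le1/2$. The first step is a form of Liggett's comparison with independent walks \cite[Chapter VIII]{Lig85}. Let $h_r=P^N_{t-r}e^g$ and $Z_r(\eta)=\prod_xh_r(x)^{\eta(x)}$. Then
\[
\frac{(\partial_r+\mathcal L_N)Z_r}{Z_r}=-\sum_{\{x,y\}}c_N(x,y)\eta(x)\eta(y)\frac{(h_r(x)-h_r(y))^2}{h_r(x)h_r(y)}\le0 .
\]
So $Z_r(\eta_r)$ is a supermartingale, and the left side of \eqref{m1} is at most $\sum_x\eta_s(x)(\log Pe^g-Pg)(x)$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $0\le\log Pe^g-Pg\le P(g^2)-(Pg)^2$. Summing over $x$ gives \eqref{m1}.

Hoeffding's lemma gives $\log\E e^{X_0(f)}\le N\|f\|_2^2$ for all $f$. Together with \eqref{m1} for $s=0$, this proves \eqref{m2}. For \eqref{m3}, combine \eqref{m1} with \eqref{m2} applied to $X_s(Pg-g)$.
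\end{proof}

\begin{lemma}\label{maximal}
Let $f:V_N\to[-1,1]$ satisfy $\langle f,(1-P^N_t)f\rangle\le K\sqrt t$ for all $t$. Let $0<\delta\le1$ and $\tau=\delta^4/K^2$. Then for all $u>0$,
\[
\PP\Big[\sup_{s,t\le T,\ |t-s|\le\tau}|X_t(f)-X_s(f)|>u\Big]\le C\delta^{-4}e^{-cB},\qquad B=\min\Big\{u,\frac{u^2}{N\delta}\Big\},
\]
where $c,C$ depend only on $K$ and $T$. If $\|f\|_2^2\le\delta$, the same bound holds for $\PP[\sup_{t\le T}|X_t(f)|>u]$.
\end{lemma}

\begin{proof}
Cover $[0,T]$ by $C\delta^{-4}$ intervals of length $\tau$. For the second claim, \eqref{m2} controls the values at their endpoints. It is therefore enough to show, for fixed $s$, that
\begin{equation}\label{oneint}
\PP\Big[\sup_{s\le t\le s+\tau}|X_t(f)-X_s(f)|>u\Big]\le Ce^{-cB}.
\end{equation}
Put $\delta_j=\delta2^{-j/4}$. At level $j$, divide $[s,s+\tau]$ into $2^j$ equal intervals. By \eqref{m3}, the increment of $X(f)$ over one of them exceeds $v$ in modulus with probability at most
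\begin{equation}\label{bern}
2\exp\Big\{-\frac18\min\Big(v,\frac{v^2}{N\delta_j^2}\Big)\Big\}.
\end{equation}
Let $n$ be the least $j\ge0$ with $N\delta_j\le u/8$. On an interval $[r,r']$ of level $n$, consider the martingale
\[
M_t=X_t(P^N_{r'-t}f)-X_r(P^N_{r'-r}f).
\]
By \eqref{m1} and Doob's inequality, $\PP[\sup_t|M_t|>v]$ is also bounded by \eqref{bern} with $j=n$. Moreover $|X_t(g)|\le N\|g\|_2$ for all $g$, and $\|f-P^N_{r'-t}f\|_2\le\delta_n$. Hence $M_t$ differs from $X_t(f)-X_r(f)$ by at most $2N\delta_n\le u/4$.

Since $\sum_{j\ge0}(j+1)^{-2}<2$, the event in \eqref{oneint} forces one of two things. Either an increment of some level $j\le n$ exceeds $u/(4(j+1)^2)$ in modulus, or one of the $2^n$ martingales exceeds $u/4$ in modulus.

If $n\ge1$, then $u\le16N\delta_j$ for all $j\le n$. Therefore
\[
\min\{u,u^2/(N\delta_j^2)\}\ge2^{j/4}B/16,\qquad0\le j\le n,
\]
and this is also true if $n=0$. The probability in \eqref{oneint} is thus at most
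\[
\sum_{j\ge0}2^{j+2}\exp\{-c\,2^{j/4}(j+1)^{-4}B\}.
\]
This proves \eqref{oneint} when $B$ exceeds a universal constant. For smaller $B$, \eqref{oneint} is trivial.
\end{proof}

We use the standard criterion for exponential tightness of paths in a complete separable metric space; see \cite[Chapter 4]{FK}. It is enough to check that for each $M$ there is a compact set $\mathcal K$ with
\begin{equation}\label{t1}
\limsup_Nb_N^{-1}\log\PP\big[\mu^N_t\notin\mathcal K\text{ for some }t\le T\big]\le-M,
\end{equation}
and that for each $\epsilon>0$,
\begin{equation}\label{t2}
\lim_{\tau\to0}\limsup_Nb_N^{-1}\log\PP\Big[\sup_{|t-s|\le\tau}\operatorname{dist}(\mu^N_t,\mu^N_s)>\epsilon\Big]=-\infty .
\end{equation}

\begin{lemma}\label{tight}
(i) Under (H), the field of Theorem \ref{general} satisfies \eqref{t1} and \eqref{t2} in $\sM$.

(ii) For nearest neighbour rates on $\mathbb T_N$ that are uniformly $\mathcal O(N^2)$, the field of Theorem \ref{main} satisfies \eqref{t1} and \eqref{t2} in $\sB_\kappa$, uniformly over product initial laws.
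\end{lemma}

\begin{proof}
(i) We have $\langle f,(1-P^N_t)f\rangle\le\|f\|_2\sqrt{t\,\cE_N(f)}$. So Lemma \ref{maximal} applies to a fixed multiple of $\theta^N_k$, with $K$ independent of $N$. Take $u=\epsilon a_N$ and let $\delta\to0$. Since $a_N\gg b_N$, this gives \eqref{t2} for each coordinate, and hence in $\sM\cong\mathbb R^{\mathbb N}$.

Taking $\delta=1$, we find $M_k$ such that $\PP[\sup_t|\mu^N_t(\theta_k)|>M_k]\le2^{-k}e^{-Mb_N}$ whenever $1\le b_N\le a_N$. This gives \eqref{t1} with $\mathcal K=\prod_k[-M_k,M_k]$.

(ii) Let $\Lambda$ be a \emph{lattice arc}, that is, an arc which is a union of cells. Let $n=\lceil N\sqrt t\rceil$ and $g(x)=\min\{1,\operatorname{dist}(x,\Lambda^c)/n\}$, with the graph distance on $\mathbb T_N$. Then $\|\one_\Lambda-g\|_2^2\le2\sqrt t$ and $\cE_N(g)\le CN/n\le C/\sqrt t$. Hence
\[
\langle\one_\Lambda,(1-P^N_t)\one_\Lambda\rangle\le2\|\one_\Lambda-g\|_2^2+2t\,\cE_N(g)\le K\sqrt t .
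\]
For a general arc $\Lambda$, the function $\pi_N\one_\Lambda$ is the average over $v\in[0,1)$ of the indicators of the lattice arcs $\{x:(x+v)/N\in\Lambda\}$. By convexity it obeys the same bound.

Up to a null set, every arc is a disjoint union of dyadic intervals, at most four of each length. So $|\cdot|_\kappa$ is equivalent to the supremum taken over dyadic intervals only. Fix $\kappa'\in(\kappa,1/2)$. It follows that for each $n$,
\begin{equation}\label{interp}
|\nu|_\kappa\le C_n\max_{\Lambda\text{ dyadic},\ |\Lambda|=2^{-n}}|\nu(\one_\Lambda)|+C2^{-n(\kappa'-\kappa)}|\nu|_{\kappa'} .
\end{equation}
In particular, bounded sets for $|\cdot|_{\kappa'}$ are relatively compact in $\sB_\kappa$.

Let $\Lambda$ be dyadic of length $\delta=2^{-j}$, and let $M\ge1$. Apply Lemma \ref{maximal} with $f=\pi_N\one_\Lambda$ and $u=Ma_N\delta^{\kappa'}$. Since $|X_t(f)|\le N\delta$, we may assume $u\le N\delta$, and then $B=M^2b_N\delta^{2\kappa'-1}$. Summing over all dyadic intervals, we get for $b_N\ge1$
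\[
\PP\Big[\sup_{t\le T}|\mu^N_t|_{\kappa'}>CM\Big]\le C\sum_{j\ge0}2^{5j}\exp\{-cM^2b_N2^{j(1-2\kappa')}\}\le Ce^{-cM^2b_N}.
\]
This proves \eqref{t1}. Together with \eqref{interp}, it reduces \eqref{t2} to finitely many functions $\pi_N\one_\Lambda$. These are treated as in (i).
\end{proof}

\section{Limit of the Variance}\label{secvar}

In this section we assume (H). We write $f_N\wto f$ if the $f_N$ are uniformly bounded, $f_N\to f$ in $L^2$, and $\sup_N\cE_N(f_N)<\infty$. Put
\[
\Gamma_N(f,g)(x)=\sum_yc_N(x,y)(f(y)-f(x))(g(y)-g(x)),\qquad\Gamma_Nf=\Gamma_N(f,f).
\]
Expanding bond by bond gives the identities
\begin{align}
\langle w,\Gamma_N(f,g)\rangle&=\cE_N(f,wg)+\cE_N(g,wf)-\cE_N(fg,w),\label{id1}\\
\cE_N(hf)-\cE_N(h,hf^2)&=\frac1N\sum_{\{x,y\}}c_N(x,y)h(x)h(y)(f(x)-f(y))^2.\label{id2}
\end{align}
Define $\cQ^N_\rho$ by \eqref{Qgen} with $\cE_N$ in place of $\cE$. By \eqref{id2},
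\begin{equation}\label{QN}
\cQ^N_\rho(f)=\frac1N\sum_{\{x,y\}}c_N(x,y)\big[\rho(x)+\rho(y)-2\rho(x)\rho(y)\big](f(x)-f(y))^2 .
\end{equation}
Parts (a)--(c) of the next lemma are familiar from the theory of Mosco convergence \cite{Mosco}.

\begin{lemma}\label{facts}
(a) If $f_N\to f$ in $L^2$, then $\liminf\cE_N(f_N)\ge\cE(f)$. If the $f_N$ are also uniformly bounded, then $P^N_tf_N\Rightarrow P_tf$ for $t>0$.

(b) If $f$ is bounded and $\cE(f)<\infty$, there are $f_N\Rightarrow f$.

(c) If $f_N\Rightarrow f$ and $g_N\wto g$, then $\cE_N(f_N,g_N)\to\cE(f,g)$. In particular, $\Rightarrow$ is preserved by linear combinations.

(d) The convergence $\wto$ is preserved by products and absolute values. If $e_N\Rightarrow0$ and $h_N\Rightarrow h$, then $e_Nh_N\Rightarrow0$.

(e) If $f$ is bounded, $0\le\rho\le1$, and both have finite energy, then $0\le\cQ_\rho(f)\le\cE(f)$.
\end{lemma}

\begin{proof}
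By (H), $P^N_t\to P_t$ strongly for all $t\ge0$. If $f_N\to f$, the spectral measures of $f_N$ for $-A_N$ therefore converge weakly to that of $f$ for $-A$, since their Laplace transforms converge. Integrating $\lambda$ and $\lambda e^{-2t\lambda}$ gives (a).

For (b), take $f_N=P^N_{\epsilon_N}f$ with $\epsilon_N\to0$ slowly enough.

For (c), apply (a) to $f_N+sg_N$. This gives $\liminf_N2s\,\cE_N(f_N,g_N)\ge2s\,\cE(f,g)-Cs^2$. Divide by $|s|$ and let $s\to0$ from both sides.

The first claim in (d) follows from $\cE_N(|f|)\le\cE_N(f)$ and
\[
\cE_N(fg)^{1/2}\le\|f\|_\infty\cE_N(g)^{1/2}+\|g\|_\infty\cE_N(f)^{1/2}.
\]
By (a) and the construction in (b), the last inequality also holds for $\cE$. So all terms of \eqref{Qgen} are finite. For the second claim, \eqref{id2} gives
\[
\cE_N(h_Ne_N)\le\cE_N(h_N,h_Ne_N^2)+\|h_N\|_\infty^2\cE_N(e_N),
\]
which tends to zero by (c).

By \eqref{QN}, $0\le\cQ^N_\rho\le\cE_N$ for any rates. Apply this to $\pi_N\rho$ and $\pi_Nf$ with the rates $p^N_t(x,y)/t$, whose Dirichlet form is $t^{-1}\langle\cdot,(1-P^N_t)\,\cdot\rangle$. Letting $N\to\infty$ and then $t\to0$ gives (e).
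\end{proof}

\begin{lemma}\label{products}
If $f_N\Rightarrow f$, the following are equivalent:

(i) $f_N^2\Rightarrow f^2$;

(ii) $\langle|w_N|,\Gamma_Nf_N\rangle\to0$ whenever $w_N\wto0$;

(iii) $f_Ng_N\Rightarrow fg$ whenever $g_N\Rightarrow g$.

\noindent Under (S), all three hold for $f_N=f^N$, for every $f\in\sG_0$.
\end{lemma}

\begin{proof}
By \eqref{id1} and Lemma \ref{facts}(c), (i) implies (ii). Clearly (iii) implies (i).

Assume (ii) and let $g_N\Rightarrow g$. Choose $k_N\Rightarrow fg$ and put $w_N=f_Ng_N-k_N$, so that $w_N\wto0$. By the Cauchy--Schwarz inequality,
\[
\langle w_N,\Gamma_N(f_N,g_N)\rangle^2\le2\|w_N\|_\infty\,\cE_N(g_N)\,\langle|w_N|,\Gamma_Nf_N\rangle\to0 .
\]
Hence $\cE_N(f_Ng_N,w_N)\to0$, by \eqref{id1} and Lemma \ref{facts}(c). The same lemma gives $\cE_N(f_Ng_N,k_N)\to\cE(fg)$. Adding the two limits proves (iii). The last assertion holds because (iii) is linear in $f_N$.
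\end{proof}

For $x\ne y$, let $\psi_t(x,y)=\rho^N_t(x)\rho^N_t(y)-\E[\eta_t(x)\eta_t(y)]$. As in \cite{EFGNT}, we estimate $\psi_t$ through Duhamel's formula. Here no pointwise gradient or local time estimates are needed.

\begin{lemma}\label{corr}
Let the initial laws be admissible and let $t>0$. There are $z_N\wto\rho_t^2$ such that $w_N=z_N-(\rho^N_t)^2$ satisfies $w_N\wto0$ and
\[
0\le2\psi_t(x,y)\le w_N(x)+w_N(y).
\]
If $\gamma$ is a linear combination of $1$ and one $\theta_k$, we may take $z_N\Rightarrow\rho_t^2$.
\end{lemma}

\begin{proof}
Note that $\rho^N_t=P^N_{t/2}\rho^N_{t/2}\Rightarrow\rho_t$. Let $(Z_s,Z'_s)$ be two stirred particles started from $(x,y)$, with generator $A^{(2)}_N$. Each coordinate is a random walk with generator $A_N$. A direct computation gives
\[
\partial_t\psi_t=A^{(2)}_N\psi_t+g_t,\qquad g_t(x,y)=c_N(x,y)\big(\rho^N_t(x)-\rho^N_t(y)\big)^2,\qquad\psi_0=0 .
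\]
Thus $\psi_t\ge0$ for every product initial law. For $0<\epsilon<t/2$,
\begin{equation}\label{duhamel}
\psi_t(x,y)=\int_0^\epsilon\E g_{t-s}(Z_s,Z'_s)\,ds+\E\psi_{t-\epsilon}(Z_\epsilon,Z'_\epsilon).
\end{equation}

We have $g_r(a,b)\le\Gamma_N\rho^N_r(a)$ and $\frac d{ds}P^N_s[(\rho^N_{t-s})^2]=P^N_s\Gamma_N\rho^N_{t-s}$. So the integral in \eqref{duhamel} is at most $v(x)$, and by symmetry at most $v(y)$, where
\[
v=P^N_\epsilon[(\rho^N_{t-\epsilon})^2]-(\rho^N_t)^2 .
\]

We turn to the second term. Conservation of particles gives
\[
\sum_{b\ne a}\psi_r(a,b)=\chi(\rho^N_r(a))-P^N_r[\chi(\rho^N_0)](a)\le1/4 .
\]
Put $q=p^N_{\epsilon/2}(x,\cdot)+p^N_{\epsilon/2}(y,\cdot)$. The inequality $\psi\ge0$ for the initial configuration $\one_{\{x,y\}}$ says that $\{Z_{\epsilon/2},Z'_{\epsilon/2}\}=\{a,b\}$ with probability at most $q(a)q(b)$. Hence, with $\Delta_N(x)=p^N_\epsilon(x,x)$,
\[
\E\psi_r(Z_{\epsilon/2},Z'_{\epsilon/2})\le\sum_{\{a,b\}}\frac{q(a)^2+q(b)^2}2\,\psi_r(a,b)\le\frac18\sum_aq(a)^2\le\frac{\Delta_N(x)+\Delta_N(y)}4 .
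\]
By the Markov property at time $\epsilon/2$, the required inequality holds with $z_N$ replaced by
\[
z_{N,\epsilon}=P^N_\epsilon[(\rho^N_{t-\epsilon})^2]+\tfrac12P^N_{\epsilon/2}\Delta_N .
\]

We claim that $\Delta_N\to0$ in $L^1$, and hence in $L^2$, for fixed $\epsilon$. Partition $E$ into $M$ sets $B_j$ of measure $1/M$. By positivity, $\langle\one_{B_j},P^N_\epsilon\one_{B_j}\rangle\ge\langle\Delta_N,(\pi_N\one_{B_j})^2\rangle$. Also $\sum_j(\pi_N\one_{B_j})^2\to1$ in $L^1$, and $\sum_j\langle\theta_k,\one_{B_j}\rangle^2\le1/M$. Therefore, for every $n$,
\[
\limsup_N\langle\Delta_N,1\rangle\le\sum_j\langle\one_{B_j},P_\epsilon\one_{B_j}\rangle\le\frac nM+e^{-\epsilon\lambda_n}.
\]
Letting $M\to\infty$ and then $n\to\infty$ proves the claim.

By Lemma \ref{facts}(a), $z_{N,\epsilon}\Rightarrow P_\epsilon(\rho_{t-\epsilon}^2)$. As $\epsilon\to0$, this limit tends to $\rho_t^2$ in $L^2$, and its energy is at most $4\cE(\rho_{t/2})$. If $\gamma$ is a combination of $1$ and $\theta_k$, then $\rho_{t-\epsilon}^2$ is a combination of $1,\theta_k,\theta_k^2$ with coefficients continuous in $\epsilon$. In that case the energy also tends to $\cE(\rho_t^2)$. We conclude by taking $z_N=z_{N,\epsilon_N}$ with $\epsilon_N\to0$ slowly enough.
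\end{proof}

With $w_N$ as in Lemma \ref{corr}, we have
\begin{equation}\label{R}
0\le\cR^N_t(f):=\frac2N\sum_{\{x,y\}}c_N(x,y)\psi_t(x,y)(f(x)-f(y))^2\le\langle w_N,\Gamma_Nf\rangle .
\end{equation}
For $\phi\in\sG_0$ and $G\in\sG$, put
\[
y_{\phi,G}(\mu)=\mu_0(\phi)+\ell_T(\mu,G),\qquad q(\phi,G)=\int\sigma\phi^2\,dm+\int_0^T\cQ_{\rho_t}(G_t)\,dt .
\]

\begin{lemma}\label{variance}
Let the initial laws be admissible. Let $\mu^N_t(f)$ be either $a_N^{-1}X_t(f^N)$ or $a_N^{-1}X_t(\pi_Nf)$. Then
\begin{equation}\label{var}
\frac2{b_N}\log\E e^{b_Ny_{\phi,G}(\mu^N)}=\int\sigma\phi^2\,dm+\int_0^T\big(\cQ^N_{\rho^N_t}+\cR^N_t\big)(G^N_t)\,dt+o(1).
\end{equation}
This converges to $q(\phi,G)$ if (S) holds, and also if the initial law is $\nu_\rho$.
\end{lemma}

\begin{proof}
By \eqref{laplace}, the left side is $N^{-1}\Var Y+o(1)$, where $Y=a_Ny_{\phi,G}(\mu^N)$.

Let $\tilde\theta^N_k=e^{\lambda_k}P^N_1\theta_k$. Then $\tilde\theta^N_k\Rightarrow\theta_k$. Also $\|(A_N+\lambda_k)\tilde\theta^N_k\|_2\to0$, because the spectral measure of $\pi_N\theta_k$ tends to $\delta_{\lambda_k}$. Define $\tilde G^N$ from $G$ using these functions, and consider the terminal value of Dynkin's martingale,
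\[
M=X_T(\tilde G^N_T)-X_0(\tilde G^N_0)-\int_0^TX_t\big((\partial_t+A_N)\tilde G^N_t\big)\,dt .
\]
By \eqref{m2}, $\E X_t(f)^2\le2N\|f\|_2^2$ for all $f$. Hence $Y-X_0(\phi^N)-M$ has second moment $o(N)$.

The variables $X_0(\phi^N)$ and $M$ are orthogonal, and $N^{-1}\E X_0(\phi^N)^2\to\int\sigma\phi^2\,dm$. Moreover
\[
\E(\eta_t(x)-\eta_t(y))^2=\rho^N_t(x)+\rho^N_t(y)-2\rho^N_t(x)\rho^N_t(y)+2\psi_t(x,y).
\]
The formula for the quadratic variation and \eqref{QN} then give
\[
N^{-1}\E M^2=\int_0^T\big(\cQ^N_{\rho^N_t}+\cR^N_t\big)(\tilde G^N_t)\,dt .
\]
The form in this integral lies between $0$ and $\cE_N$, and $\tilde\theta^N_k-\theta^N_k\Rightarrow0$. So we may replace $\tilde G^N$ by $G^N$, which proves \eqref{var}.

Assume (S), and fix $t>0$ and $f\in\sG_0$. Put $h_N=1-2\rho^N_t$ and $h=1-2\rho_t$. Lemma \ref{products}(iii) gives $\cE_N(h_Nf^N)\to\cE(hf)$, and Lemma \ref{facts}(c) gives $\cE_N(h_N,h_N(f^N)^2)\to\cE(h,hf^2)$. Thus $\cQ^N_{\rho^N_t}(f^N)\to\cQ_{\rho_t}(f)$. By \eqref{R} and Lemma \ref{products}(ii), $\cR^N_t(f^N)\to0$. Bounded convergence gives the limit.

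Under $\nu_\rho$ we have $\cR^N_t=0$ and $\cQ^N_\rho=2\chi(\rho)\cE_N$, so (S) is not needed.
\end{proof}

\section{Upper and Lower Bounds}\label{secbounds}

We use the following form of the G\"artner--Ellis theorem.

\begin{lemma}\label{GE}
Let $Z^N$ be exponentially tight at speed $b_N$ in a Polish space $\mathcal X$. Let $w\mapsto y_w$ be a linear map from a vector space $\mathcal W$ to the continuous functions on $\mathcal X$, and assume that the $y_w$ separate points. Suppose that $b_N^{-1}\log\E e^{b_Ny_w(Z^N)}\to q(w)/2$ for all $w$, where $q$ is a finite quadratic form. Then $Z^N$ satisfies the MDP with rate function $\sup_w\{y_w-q(w)/2\}$.
\end{lemma}

\begin{proof}
The map $x\mapsto(w\mapsto y_w(x))$ is a continuous injection of $\mathcal X$ into the algebraic dual of $\mathcal W$. By \cite[Corollary 4.6.11]{DZ}, the images of $Z^N$ satisfy the MDP, with the Legendre transform of $q/2$ as rate function. The inverse contraction principle \cite[Theorem 4.2.4]{DZ} transfers it to $\mathcal X$.
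\end{proof}

The functions $y_{\phi,G}$ are continuous on $D([0,T],\sM)$. They also separate points. Indeed, suppose they all vanish at $\mu$. Then $\mu_0=0$. Take $G_t=b(t)\theta_k$ with $b(T)=0$. Since $b'-\lambda_kb$ can be any continuous function, we get $\mu_t(\theta_k)=0$ for $t<T$. Taking $b=1$ then gives $\mu_T(\theta_k)=0$.

\begin{proof}[Proof of Theorem \ref{general}]
Part (i) and the sufficiency of (S) follow from Lemmas \ref{tight}(i), \ref{variance} and \ref{GE}.

For necessity, fix $k$ and write $\theta=\theta_k$, $\theta^N=\theta^N_k$ and
\[
d_N=\cE_N\big((\theta^N)^2\big)-\cE(\theta^2).
\]
By Lemma \ref{facts}, $d_N$ is bounded and $\liminf d_N\ge0$. Choose $\varepsilon>0$ with $\varepsilon\sup_N\|\theta^N\|_\infty\le1$. The product measures with mean $\rho^N_0=(1-\varepsilon\theta^N)/2$ are admissible, with $\gamma=(1-\varepsilon\theta)/2$. We show that the MDP lower bound for these laws forces $d_N\to0$.

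Fix $t>0$, and put $\varepsilon_t=\varepsilon e^{-\lambda_kt}$ and $h_N=1-2\rho^N_t$. Then $h_N-\varepsilon_t\theta^N\Rightarrow0$. By Lemma \ref{facts}(d),
\begin{equation}\label{sq}
h_N\theta^N-\varepsilon_t(\theta^N)^2\Rightarrow0,\qquad h_N^2-\varepsilon_t^2(\theta^N)^2\Rightarrow0 .
\end{equation}
The first relation, \eqref{Qgen} and Lemma \ref{facts}(c) give
\[
\cQ^N_{\rho^N_t}(\theta^N)=\cQ_{\rho_t}(\theta)-\tfrac12\varepsilon_t^2d_N+o(1).
\]
Next take $z_N\Rightarrow\rho_t^2$ in Lemma \ref{corr}. Then $w_N=k_N-h_N^2/4$, where
\[
k_N=z_N-\tfrac14+\tfrac12h_N\Rightarrow\tfrac14\varepsilon_t^2\theta^2 .
\]
By \eqref{R}, \eqref{id1}, \eqref{sq} and Lemma \ref{facts}(c),
\[
\cR^N_t(\theta^N)\le2\cE_N(\theta^N,w_N\theta^N)-\cE_N\big((\theta^N)^2,k_N\big)+\tfrac14\cE_N\big((\theta^N)^2,h_N^2\big)=\tfrac14\varepsilon_t^2d_N+o(1).
\]
So the correlations recover at most half of the loss in $\cQ^N$.

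Let $y=y_{0,G}$ and $q=q(0,G)$ with $G_t\equiv\theta$. By \eqref{var} and bounded convergence,
\begin{equation}\label{loss}
\frac2{b_N}\log\E e^{b_Ny(\mu^N)}\le q-\frac{d_N}4\int_0^T\varepsilon_t^2\,dt+o(1).
\end{equation}
On the other hand, define a path $\mu^*$ by
\[
\mu^*_t(\theta_j)=\int_0^te^{-\lambda_j(t-s)}\cQ_{\rho_s}(\theta,\theta_j)\,ds .
\]
Then $\ell_T(\mu^*,H)=\int_0^T\cQ_{\rho_t}(\theta,H_t)\,dt$ for all $H\in\sG$. Hence $y(\mu^*)=q$, and $I(\mu^*)=q/2$ by Lemma \ref{facts}(e). The MDP lower bound on the open sets $\{y>q-\epsilon\}$ shows that the left side of \eqref{loss} has lower limit at least $q$. Therefore $\limsup d_N\le0$, and (S) follows.
\end{proof}

From now on we consider a ring model that satisfies \eqref{single} and whose rates are uniformly $\mathcal O(N^2)$. The slow bond model is one such model. By Proposition \ref{ring}, (H) and (S) hold. The proof of that proposition gives two further facts.
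\begin{itemize}
\item[(F1)] Sequences with $\|f_N\|_2$ and $\cE_N(f_N)$ bounded are relatively compact in $L^2$.
\item[(F2)] The supremum and the total variation of $f$ are at most $C(\|f\|_2+\cE(f)^{1/2})$.
\end{itemize}

\begin{lemma}\label{contraction}
The operators $P^N_t$ and $P_t$ extend to contractions of $\sB_\kappa$, and $P_t$ is strongly continuous. As $N\to\infty$, $\sup_{t\le T}|P^N_t\nu-P_t\nu|_\kappa\to0$ uniformly for $\nu$ in compact sets. The functionals $\nu\mapsto\nu(\theta_k)$ are continuous and separate the points of $\sB_\kappa$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be an arc. We saw that $\pi_N\one_\Lambda$ is the mean of the indicator of a random lattice arc. From this arc, run the voter model in which $x$ copies $y$ at rate $c_N(x,y)$. Its state $\Lambda_t$ remains an arc, possibly empty or full, and its mean solves $\partial_tf=A_Nf$. Hence $P^N_t\one_\Lambda=\E\one_{\Lambda_t}$ and $\E|\Lambda_t|=|\Lambda|$. By symmetry of $P^N_t$ and Jensen's inequality,
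\[
|\langle P^N_t\nu,\one_\Lambda\rangle|\le|\nu|_\kappa\,\E|\Lambda_t|^\kappa\le|\nu|_\kappa|\Lambda|^\kappa,\qquad\nu\in L^2 .
\]
So $P^N_t$ is a contraction, and so is its limit $P_t$.

Since $|\cdot|_\kappa\le\|\cdot\|_2$, the space $\sG_0$ is dense in $\sB_\kappa$. It is therefore enough to check strong continuity and uniform convergence for $\nu=\theta_k$. The first is clear. The second holds because the spectral measure of $\pi_N\theta_k$ tends to $\delta_{\lambda_k}$.

By (F2), each $\theta_k$ has bounded variation, which gives continuity of the functionals. By (F2) and duality, $\|P_t\nu\|_2\le C_t|\nu|_\kappa$ for $t>0$. So $P_t$ maps $\sB_\kappa$ into $L^2$, and $P_t\nu$ has coefficients $e^{-\lambda_kt}\nu(\theta_k)$. If these all vanish, then $\nu=\lim_{t\to0}P_t\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Product laws.} Let the initial laws be as in (ii). For $t>0$, $\rho^N_t$ converges weakly to $\rho_t$ and has energy at most $1/t$. By (F1) it converges strongly, so the laws are admissible. By Lemma \ref{contraction}, the functions $y_{\phi,G}$ are continuous on $D([0,T],\sB_\kappa)$ and separate its points. Lemmas \ref{tight}(ii), \ref{variance} and \ref{GE} give the MDP for $\mu^N$, with $I_{ini}$ as in \eqref{Iini}.

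Since $\ell_T(P_\cdot\nu,G)=0$ for all $\nu$ and $G$, we have $I_{dyn}(P_\cdot\nu)=0$. Contracting to time zero therefore proves (ii).

\emph{General laws.} Write
\[
\mu^N_t=P^N_t\mu^N_0+\zeta^N_t,\qquad\zeta^N_t=\frac N{a_N}\big(\eta_t-P^N_t\eta_0\big).
\]
Given $\eta_0=\xi^N$, the process $\zeta^N$ is the field associated with the deterministic initial state $\xi^N$. Suppose that $\xi^N\to\gamma$ weakly, along any subsequence. The first part of the proof applies with $\sigma=0$. It gives the conditional MDP for $\zeta^N$ with rate function
\[
J(\zeta)=I_{dyn}(\zeta)\ \text{ if }\zeta_0=0,\qquad J(\zeta)=\infty\ \text{ otherwise}.
\]

Let $U$ be an open ball in $\sB_\kappa$. Since $a_N\ll N$, every sequence of configurations with $(N/a_N)(\xi^N-\rho^N_0)\in U$ converges weakly to $\gamma$. The conditional upper and lower bounds are therefore uniform over these configurations. Hence, for every open set $O$ of paths,
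\begin{align*}
\liminf_Nb_N^{-1}\log\PP[\mu^N_0\in U,\ \zeta^N\in O]&\ge-\inf_UI_{ini}-\inf_OJ,\\
\limsup_Nb_N^{-1}\log\PP[\mu^N_0\in U,\ \zeta^N\in O]&\le-\inf_{\overline U}I_{ini}-\inf_{\overline O}J .
\end{align*}
By lower semicontinuity, the pair $(\mu^N_0,\zeta^N)$ satisfies the lower bound on open sets and the upper bound on compact sets, with rate function $I_{ini}(\nu)+J(\zeta)$.

The sequence $\mu^N_0$ is exponentially tight, because it satisfies the MDP in a Polish space \cite[Exercise 4.1.10]{DZ}. So is $\zeta^N$, because the estimates of Lemma \ref{tight}(ii) are uniform in the initial configuration. The pair thus satisfies the full MDP.

By Lemma \ref{contraction} and the exponential tightness of $\mu^N_0$, the process $\mu^N$ is exponentially equivalent to $P_\cdot\mu^N_0+\zeta^N$. The map $(\nu,\zeta)\mapsto P_\cdot\nu+\zeta$ is continuous, since $P_\cdot\nu$ is a continuous path. By \cite[Theorems 4.2.1 and 4.2.13]{DZ}, $\mu^N$ satisfies the MDP with rate function
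\[
I_{ini}(\mu_0)+J(\mu-P_\cdot\mu_0)=I_{ini}(\mu_0)+I_{dyn}(\mu).\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\subsection{Lemma \ref{stir}}

\begin{proof}[Proof of Lemma \ref{stir}]
Fix $z\in D^{V_N}$. We may assume $z_x\ne z_y$. Choose a M\"obius map $\varphi$ that sends the closed unit disc into $D$, with $\varphi(1)=z_x$ and $\varphi(-1)=z_y$. In $p$, freeze the other variables and substitute $\varphi(\xi),\varphi(\zeta)$ for the variables at $x,y$. Clear denominators, which multiplies by a factor symmetric in $\xi,\zeta$. After normalization we obtain a polynomial
\[
h(\xi,\zeta)=1+b\xi+c\zeta+d\xi\zeta
\]
with no zero in the closed unit bidisc. Put $w=b-c$ and $w'=(1-2a)w$. We must show that
\[
(1-a)h(1,-1)+ah(-1,1)=1-d+w'\ne0 .
\]
For $|\xi|=1$ we have $|1+b\xi|>|c+d\xi|$. Squaring and optimizing over $\xi$ gives
\[
1+|b|^2-|c|^2-|d|^2>2|b-\bar cd| .
\]
The same holds with $b$ and $c$ exchanged. Adding the two inequalities,
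\[
1-|d|^2>|b-\bar cd|+|c-\bar bd|\ge|w+\bar wd|\ge|w'+\overline{w'}d| .
\]
If $w'=d-1$, then $w'+\overline{w'}d=|d|^2-1$, a contradiction.
\end{proof}

\subsection{Proposition \ref{ring}}

\begin{proof}[Proof of Proposition \ref{ring}]
For $F\in H^1[0,1]$, let
\[
\cD_N(F)=\frac1{R_N}\int_0^1(F')^2+\alpha_N\big(F(1)-F(0)\big)^2 .
\]
Define $\cD$ in the same way from $R$ and $\alpha$, with $\infty\cdot0=0$. The \emph{interpolant} of a function $f_N$ on $\mathbb T_N$ is the piecewise affine function $F_N$ with $F_N(W_N(x/N))=f_N(x)$. It satisfies $f_N=F_N\circ W_N$ and $\cE_N(f_N)=\cD_N(F_N)$.

Suppose that $\|f_N\|_2$ and $\cE_N(f_N)$ are bounded. Then the interpolants are bounded in $H^1$. Along a subsequence they converge to some $F$, uniformly and weakly in $H^1$. Along this subsequence,
\begin{equation}\label{liminf}
f_N\to F\circ W\ \text{ in }L^2,\qquad\liminf\cE_N(f_N)\ge\cD(F).
\end{equation}
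This proves (F1). Conversely, if $\cD(F)<\infty$, then
\begin{equation}\label{limsup}
F\circ W_N\to F\circ W\ \text{ in }L^2,\qquad\cE_N(F\circ W_N)\le\cD_N(F)\to\cD(F).
\end{equation}

\emph{The limit form.} Define $\cE(f)=\inf\{\cD(F):F\circ W=f\text{ a.e.}\}$. The set $\Sigma$ is the support of the image of Lebesgue measure under $W$, and it contains $0$ and $1$. So $f$ determines $F$ on $\Sigma$. If $\cE(f)<\infty$, the unique minimizer is affine on each component of $[0,1]\setminus\Sigma$.

The form $\cE$ is closed and satisfies (F2), and its domain embeds compactly in $L^2$. It is densely defined because $W$ is injective. Hence it has an orthonormal basis of bounded eigenfunctions $\theta_k$, with eigenvalues $\lambda_k\to\infty$.

For the slow bond model, $W(u)=u$, $\Sigma=[0,1]$ and $\cE(f)=\int(f')^2+\alpha(f(1)-f(0))^2$. This is the form of the operator $A$ in Theorem \ref{main}, and \eqref{Qgen} becomes \eqref{Qslow}.

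\emph{Condition (H).} The function $(1-A_N)^{-1}\pi_N\theta_k$ minimizes $\cE_N(f)+\|f-\theta_k\|_2^2$ among step functions. By \eqref{liminf} and \eqref{limsup}, it converges in $L^2$ to the minimizer of the limiting problem, which is $(1+\lambda_k)^{-1}\theta_k$. So the spectral measure of $\pi_N\theta_k$ tends to $\delta_{\lambda_k}$, and (H) follows.

\emph{Condition (S).} Assume \eqref{single}, and let $w_N\wto0$. By \eqref{liminf}, every uniform limit of the interpolants of $w_N$ vanishes on $\Sigma$. By \eqref{single}, $\|w_N\|_\infty\to0$. Hence Lemma \ref{products}(ii) holds for each $\theta^N_k$, and (S) follows.

Suppose now that \eqref{single} fails. Along a subsequence, some points $W_N(x_N/N)$ converge to a point $v$ in a component $(a,b)$ of $[0,1]\setminus\Sigma$. The functional $F\circ W\mapsto F(b)-F(a)$ is continuous and non-zero on the domain of $\cE$, in which $\sG_0$ is dense. So there is $k$ such that the minimizer $F$ for $\theta_k$ has $F(a)\ne F(b)$.

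By \eqref{liminf} and uniqueness of the minimizer, the interpolants of $\theta^N_k$ converge uniformly to $F$. Along a further subsequence, those of $(\theta^N_k)^2$ converge to a function $H$, which equals $F^2$ on $\Sigma\cup\{v\}$. Since $F^2$ is strictly convex on $[a,b]$, $H$ is not affine there. Along this subsequence,
\[
\liminf\cE_N\big((\theta^N_k)^2\big)\ge\cD(H)>\cE(\theta_k^2),
\]
so (S) fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22, 2009.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.
\bibitem{EFGNT} D. Erhard, T. Franco, P. Gon\c{c}alves, A. Neumann and M. Tavares. Non-equilibrium fluctuations for the SSEP with a slow bond. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.
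\bibitem{FK} J. Feng and T. G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.
\bibitem{FGN} T. Franco, P. Gon\c{c}alves and A. Neumann. Hydrodynamical behavior of symmetric exclusion with slow bonds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 2013.
\bibitem{FGN2} T. Franco, P. Gon\c{c}alves and A. Neumann. Phase transition in equilibrium fluctuations of symmetric slowed exclusion. \emph{Stochastic Process. Appl.} 123, 2013.
\bibitem{FL} T. Franco and C. Landim. Hydrodynamic limit of gradient exclusion processes with conductances. \emph{Arch. Ration. Mech. Anal.} 195, 2010.
\bibitem{FN} T. Franco and A. Neumann. Large deviations for the exclusion process with a slow bond. \emph{Ann. Appl. Probab.} 27, 2017.
\bibitem{GQ} F. Gao and J. Quastel. Moderate deviations from the hydrodynamic limit of the symmetric exclusion process. \emph{Sci. China Ser. A} 46, 2003.
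\bibitem{LPRS} J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer. Central limit theorems, Lee--Yang zeros, and graph-counting polynomials. arXiv:1408.4153.
\bibitem{Lig85} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{Lig09} T. M. Liggett. Distributional limits for the symmetric exclusion process. \emph{Stochastic Process. Appl.} 119, 2009; arXiv:0710.3606.
\bibitem{MS} M. Michelen and J. Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020.
\bibitem{Mosco} U. Mosco. Composite media and asymptotic Dirichlet forms. \emph{J. Funct. Anal.} 123, 1994.
\bibitem{SJSS} S. Saha, S. Jangid, K. Sharma and T. Sadhu. Effect of slow bonds on current fluctuations in the symmetric simple exclusion process. arXiv:2605.26069.
\bibitem{SS} L. Saulis and V. A. Statulevi\v{c}ius. \emph{Limit Theorems for Large Deviations}. Kluwer, 1991.
\bibitem{Xue} X. Xue. Nonequilibrium moderate deviations from hydrodynamics of the simple symmetric exclusion process. \emph{Electron. Commun. Probab.} 29, 2024.
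\bibitem{XZ} X. Xue and L. Zhao. Moderate deviations for the SSEP with a slow bond. arXiv:2005.14393.
\bibitem{Zhao} L. Zhao. Moderate deviation principles for a reaction diffusion model in non-equilibrium. arXiv:2408.11633.
\end{thebibliography}

\end{document}
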